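\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\s}{\bm{s}}
\newcommand{\vv}{\bm{v}}
\newcommand{\dd}{\bm{d}}
\newcommand{\e}{\bm{e}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bp}{\bm{p}}
\newcommand{\br}{\bm{r}}
\newcommand{\X}{\bm{X}}
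\newcommand{\bG}{\bm{G}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\zero}{\bm{0}}
\newcommand{\gmax}{\gamma_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Worst-Case Convergence Rate\\ of the Pairwise Frank-Wolfe Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pairwise Frank-Wolfe (PFW) algorithm is a popular method for optimizing over a polytope through a linear oracle. Its global guarantee, due to Lacoste-Julien and Jaggi, loses a factor $3N!+1$ to `swap steps', where $N$ is the number of atoms. Later work avoided this factor by changing the algorithm. In this paper, we determine the worst-case complexity of the original algorithm up to universal constants. If $K$ is the usual iteration bound for away-steps Frank-Wolfe, then PFW needs $\Theta(K\min\{K,N\})$ iterations, for both convex and strongly convex objectives. So $N!$ becomes $N$ in the linear rate, and there is a polynomial bound that does not involve $N$ at all. For smooth convex objectives the rate is $\Theta(1/\sqrt t)$, which is slower than classical Frank-Wolfe, and the lower bound already holds on a box of dimension $O(\log t)$. We also show that rounding the line-search result down to a power of two removes the loss and makes the error contract at every iteration.
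\end{abstract}

Frank-Wolfe (FW) methods~\cite{FW56,Jaggi13} minimize a smooth function over the convex hull of a set of atoms by solving linear subproblems. Lacoste-Julien and Jaggi~\cite{LJ15} proved that four variants converge linearly on strongly convex objectives. Their main theorem bounds the error after $t$ iterations by a quantity that decays geometrically in a count $k(t)$ of productive steps. For the away-steps, fully-corrective and min-norm point variants, $k(t)\ge t/2$.

For the pairwise variant, they obtain only $k(t)\ge t/(3N!+1)$. On the cube in $\R^d$, this is a loss of $(2^d)!$, for a method that they observe to be often faster than away-steps FW. They ask whether this worst case can be excluded~\cite[Appendix~D]{LJ15}.

\paragraph{Contributions.}
We prove the linear and sublinear rates of~\cite[Theorem~1]{LJ15} for unmodified PFW with
\[
k(t)=\big\lfloor\max\{\sqrt t,\ t/N\}\big\rfloor
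\qquad\text{in place of}\qquad t/(3N!+1),
\]
under no additional assumption (Theorem~\ref{thm:upper}). We then show that both terms of the maximum are optimal up to universal constants (Theorem~\ref{thm:lower} and Corollary~\ref{cor:complexity}). The upper bound extends to non-convex objectives and to infinite atom sets in Hilbert spaces. Finally, a one-line change of the step-size gives $k(t)=t$ (Theorem~\ref{thm:rounded}). Our results concern the pairwise variant; we leave the guarantees for the other three as they are.

\paragraph{Related Work.}
To our knowledge, the factorial bound has remained the best general guarantee for PFW. It is the one presented in the monograph~\cite{Braun22}, and the same counting argument underlies the analyses of adaptive step-sizes in~\cite{Pedregosa20} and, in 2026, in~\cite{GiangTran26}. Tsuji, Tanaka and Pokutta~\cite{Tsuji22} point out that it gives nothing in infinite dimension. Refinements of the geometric constant in the rate~\cite{PR19,WPP26} are a separate matter from this count.

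Several methods avoid swap steps by design. They chain several short steps per gradient~\cite{RZ23}, confine pairwise steps to the active set~\cite{Tsuji22}, or cap the number of consecutive swaps~\cite{Palmieri26}. Garber and Meshi~\cite{GM16} introduced power-of-two step-sizes to keep a decomposition-invariant pairwise method feasible on certain $0/1$ polytopes. This was developed in~\cite{WPP26} and made parameter-free by Garber~\cite{Garber26}. Those methods optimize over faces of the polytope, which is in general a stronger oracle, and in return their rates can depend on the optimal face. Our Theorem~\ref{thm:rounded} applies the idea of Garber and Meshi to the weights of an arbitrary atom set.

PFW descends from the MDM algorithm~\cite{MDM74} and is related to working set methods for SVMs. For these quadratic programs, whose variables are listed explicitly, rates were proved by List and Simon~\cite{LS09} and by L\'opez and Dorronsoro~\cite{LD15}. They too must deal with steps that are cut short by the boundary, and our grouping of iterations into rounds is in the same spirit. Our lower bound uses the interpolation theorem of Taylor, Hendrickx and Glineur~\cite{THG17}. We know of no earlier example in which swap steps worsen the order of convergence.

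\paragraph{Setup.}
The problem is
\begin{equation}\label{eq:problem}
\min_{\x\in\cM}f(\x),\qquad \cM=\conv(\cA),
\end{equation}
where $\cA\subset\R^d$ is a set of $N\ge2$ \emph{atoms}, accessed by linear minimization. As in~\cite{LJ15}, atoms need not be vertices of $\cM$. Unless stated otherwise, $f$ is convex and $\nabla f$ is $L$-Lipschitz on $\cM$. We write $M=\diam(\cM)$, and $\delta\in(0,M]$ for the pyramidal width of $\cA$, whose definition is recalled in Appendix~\ref{app:affine}. When $f$ is $\mu$-strongly convex on $\cM$, we set
\[
\rho:=\frac{\mu}{L}\Big(\frac{\delta}{M}\Big)^2\le1 .
\]
(The constant of~\cite[Theorem~1]{LJ15} is $\rho/4$ in this notation.) Iterates are stored as convex combinations $\x^{(t)}=\sum_{\vv\in\cS^{(t)}}\alpha^{(t)}_{\vv}\vv$ with positive weights on an \emph{active set} $\cS^{(t)}\subseteq\cA$. The suboptimality is $h_t:=f(\x^{(t)})-\inf_{\cM}f$.

\section{Two Versions of the Pairwise Frank-Wolfe Algorithm}

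\begin{algorithm}[ht]
\caption{Pairwise Frank-Wolfe (PFW) \cite[Algorithm~2]{LJ15}}\label{alg:PFW}
\begin{algorithmic}[1]
\STATE Start from an atom $\x^{(0)}\in\cA$ with weight $1$
\FOR{$t=0,1,\dots$}
\STATE Pick $\s_t\in\argmin_{\s\in\cA}\ip{\nabla f(\x^{(t)})}{\s}$ \hfill\emph{(FW atom)}
\STATE Pick $\vv_t\in\argmax_{\vv\in\cS^{(t)}}\ip{\nabla f(\x^{(t)})}{\vv}$ \hfill\emph{(away atom)}
\STATE Set $\dd_t:=\s_t-\vv_t$ and $g_t:=\ip{-\nabla f(\x^{(t)})}{\dd_t}$; stop if $g_t=0$ \hfill\emph{(pairwise gap)}
\STATE Pick $\gamma_t\in\argmin_{\gamma\in[0,\gmax]}f(\x^{(t)}+\gamma\dd_t)$, where $\gmax:=\alpha^{(t)}_{\vv_t}$
\STATE Move weight $\gamma_t$ from $\vv_t$ to $\s_t$, so that $\x^{(t+1)}=\x^{(t)}+\gamma_t\dd_t$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Rounded PFW}\label{alg:rounded}
\begin{algorithmic}[1]
\STATE Run Algorithm~\ref{alg:PFW} with the following inserted after line~6: if $\gamma_t<\gmax$, set $\gamma_t:=2^{\lfloor\log_2\gamma_t\rfloor}$.
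\end{algorithmic}
\end{algorithm}

\paragraph{Pairwise Frank-Wolfe.}
A \emph{run} of Algorithm~\ref{alg:PFW} is any sequence of choices that it permits. If it stops, we keep the iterate constant afterwards. A step with $\gamma_t=\gmax$ empties the away atom. It is a \emph{drop step} if $\s_t$ was already active, and a \emph{swap step} otherwise. Either kind can make arbitrarily little progress. Drop steps are easy to count because they shrink the active set. Swap steps are counted in~\cite{LJ15} by listing all placements of the current weights on the atoms, which is where the factorial comes from.

\paragraph{Rounded Pairwise Frank-Wolfe.}
Tiny weights appear when a line-search stops just short of $\gmax$. Algorithm~\ref{alg:rounded} prevents this by keeping all weights on a dyadic grid. It needs no problem constants and no further oracle calls.

\section{Global Convergence Analysis}

\subsection{Intuition for the Convergence Proofs}

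Let $C=LM^2$. If the away atom has weight at least $g_t/C$, the step decreases $f$ by at least $g_t^2/(2C)$. Otherwise we call the step \emph{light}. A light step empties the away atom and decreases $f$ by at least $\gamma_tg_t/2$. We do not count light steps. Instead we show that a long enough sequence of them moves a large total weight.

\paragraph{Proof Sketch for PFW.}
Suppose that $n$ atoms are active and the next $n$ steps are light. Each step empties an atom, so at some time $j$, no later than the end of these steps, the away atom is the FW atom $\s_i$ of an earlier one. This atom was the best of all atoms at time $i$, and at time $j$ it is worse than the best by $g_j$. The gradient can only change that much if the iterate has moved:
\[
g_j\le C(\gamma_i+\dots+\gamma_{j-1}).
\]
Together, the $n$ light steps therefore gain $g^2/(2C)$, where $g$ is the smallest gap encountered. This splits the run into productive \emph{rounds}, each no longer than the size of the active set. That size grows by at most one per round, so $k$ rounds take at most $k\min\{k,N\}$ iterations.

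\paragraph{Proof Sketch for Rounded PFW.}
Every weight is a multiple of the smallest rounded step taken so far, and a rounded step at time $i$ exceeds $g_i/(2C)$. So even drop and swap steps are long enough to make progress.

\subsection{Convergence Results}

Define
\begin{equation}\label{eq:psi}
\psi(t):=\max\{\sqrt t,\ t/N\},\qquad k(t):=\lfloor\psi(t)\rfloor .
\end{equation}
The function $\psi$ is the inverse of $k\mapsto k\min\{k,N\}$.

\begin{theorem}\label{thm:upper}
Let $f$ be convex with $L$-Lipschitz gradient on $\cM$. Every run of PFW satisfies, for $t\ge1$,
\[
h_t\le\frac{5LM^2}{2(k(t)+4)} .
\]
If $f$ is also $\mu$-strongly convex on $\cM$, then
\[
h_t\le h_0\,(1+\rho)^{-k(t)}\le h_0\exp\Big(-\frac{\rho}{4}\max\Big\{\sqrt t,\ \frac tN\Big\}\Big).
\]
\end{theorem}

The corresponding bound in~\cite[Theorem~1]{LJ15} is $h_0\exp\big(-\frac\rho4\cdot\frac{t}{3N!+1}\big)$. For example, on the unit cube we have $(M/\delta)^2=d^2$~\cite[Lemma~4]{LJ15}. Theorem~\ref{thm:upper} gives $h_t\le\epsilon h_0$ after $O\big((d^2\frac L\mu\log\frac1\epsilon)^2\big)$ iterations, where the earlier bound was doubly exponential in $d$.

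\begin{theorem}\label{thm:rounded}
Let $f$ be convex with $L$-Lipschitz gradient on $\cM$. Every run of rounded PFW satisfies $h_t\le\frac{8LM^2}{3(t+3)}$ for $t\ge1$. If $f$ is also $\mu$-strongly convex on $\cM$, then
\[
h_{t+1}\le\big(1-\tfrac34\rho\big)h_t
\]
at every iteration, including drop and swap steps.
\end{theorem}

For comparison, the rates proved for away-steps FW in~\cite{LJ15} and for the blended pairwise method in~\cite{Tsuji22} are $h_0\exp(-\rho t/8)$. Both theorems are proved in affine invariant form in Appendix~\ref{app:upper}.

\section{A Matching Lower Bound}

Rounds as long as the active set do occur, even when the objective is well conditioned and the domain is a box.

\begin{theorem}\label{thm:lower}
Let $0<\theta\le\frac14$ and let $T\ge1$ be an integer. In each case below, there are an atom set whose convex hull is a box with $M^2\le5$, a function $f$ with $L=16$ and $\mu=1/16$, and a run of PFW from a vertex, such that $0<h_0\le2\theta/3$ and
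\begin{equation}\label{eq:lower}
h_t\ge\frac\theta3\,(1-\theta)^{400\,\psi(t)}\qquad\text{for }1\le t\le T .
\end{equation}
\begin{enumerate}
\item[(a)] For any integer $m\ge1$: the atoms are the $N=2^{m+6}$ vertices of a box in $\R^{m+6}$, and $\delta^{-2}\le3/\theta+3+m^2$. For all $t\le T$, the FW atom and the step-size are unique, and so is the away atom except at $t=1$.
\item[(b)] For any integer $n\ge1$: there are $N=64(n+2)$ atoms in $\R^7$, and $\delta^{-2}\le6/\theta$.
\end{enumerate}
\end{theorem}

The tie in (a) cannot be avoided: after the first step with $\gamma_t<\gmax$, exact line-search gives both active atoms the same inner product with the gradient. If PFW is started from $\x^{(2)}$ with its three active atoms, it follows the slow trajectory under every tie-breaking rule. Case (b) uses non-vertex atoms and further ties, in order to make $N$ arbitrarily large at fixed $\rho$.

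\paragraph{Idea of the Construction.}
We start from PFW zig-zagging in a thin triangle, a situation studied numerically in~\cite[Appendix~E]{LJ15}. In our triangle, each step multiplies the error by $1-\theta$. We make every second line-search stop just short of $\gmax$, so that it leaves behind a tiny weight, which we call a \emph{grain}. Two extra coordinates ensure that, after each zig-zag step, the atoms where grains were parked become the worst active ones. PFW must then move these grains one by one before it can continue. The remaining coordinates send the grains to distinct atoms, so that they never merge. Appendix~\ref{app:lower} gives the full proof.

\subsection{Consequences}

\paragraph{The Complexity of PFW.}
Theorems~\ref{thm:upper} and~\ref{thm:lower} agree simultaneously in the conditioning, the accuracy and the number of atoms.

\begin{corollary}\label{cor:complexity}
Let $N\ge192$, $0<\epsilon\le10^{-4}$ and $0<\rho_0\le10^{-5}$. Over all runs on problems with at most $N$ atoms, the worst-case number of PFW iterations is
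\[
\Theta\big(K\min\{K,N\}\big),
\]
with universal constants, for each of the following tasks:
\begin{enumerate}
\item[(i)] reaching $h_t\le\epsilon h_0$ on strongly convex problems with $\rho\ge\rho_0$, where $K=\rho_0^{-1}\log(1/\epsilon)$;
\item[(ii)] reaching $h_t\le\epsilon LM^2$ on convex problems, where $K=1/\epsilon$.
\end{enumerate}
\end{corollary}

\paragraph{Comparison with Classical Frank-Wolfe.}
Given $T\ge2$, take $m=\lceil\frac12\log_2T\rceil$ and $\theta=1/(800\sqrt T)$ in Theorem~\ref{thm:lower}(a). Then $\psi(T)=\sqrt T$, and Bernoulli's inequality gives
\[
h_T\ge\theta/6=\Omega\big(LM^2/\sqrt T\big)
\]
on a box of dimension $O(\log T)$. Classical FW has error $O(LM^2/T)$ on the same problem~\cite{Jaggi13}. So PFW can be slower by a polynomial factor than the method it was meant to improve.

\section{Generalizations Beyond Strong Convexity}

The bound on the progress of a round uses neither convexity nor the geometry of $\cM$. This gives several extensions, proved in Appendix~\ref{app:upper}.

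\begin{theorem}\label{thm:general}
Let $\nabla f$ be $L$-Lipschitz on $\cM$, and let $t\ge1$.
\begin{enumerate}
\item[(a)] Suppose that $f$ is convex with solution set $\mathcal X^*$, and that $f(\x)-\min_{\cM}f\ge\frac\mu2\,\mathrm{dist}(\x,\mathcal X^*)^2$ on $\cM$ for some $0<\mu\le L$. Then the linear rates of Theorems~\ref{thm:upper} and~\ref{thm:rounded} hold with $\rho$ replaced by $\frac{\mu\delta^2}{4LM^2}$.
\item[(b)] Suppose that $f$ is convex and that $\cA$ is any bounded subset of a Hilbert space on which the linear subproblems have solutions. Then the sublinear rates of both theorems hold, with $k(t)=\lfloor\sqrt t\rfloor$.
\item[(c)] Without convexity, PFW satisfies $\min_{i\le t}g_i\le\sqrt{2LM^2h_0/k(t)}$.
\item[(d)] If no active set has more than $n$ atoms, then $N$ can be replaced by $n$ in the upper bounds for PFW. This remains true if iterates are re-expressed over subsets of their active sets between iterations.
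\end{enumerate}
All upper bounds for PFW also hold with the step-size $\gamma_t=\min\{\gmax,\ g_t/(L\|\dd_t\|^2)\}$.
\end{theorem}

Part (b) covers the infinite-dimensional setting that motivated~\cite{Tsuji22}. By part (d), adding the Carath\'eodory reduction used in~\cite{BS17} gives $k(t)\ge\lfloor t/(d+1)\rfloor$.

\paragraph{Discussion.}
In the worst case, swap steps cost PFW a factor of order $\min\{K,N\}$. Our examples rely on finely tuned weights, so they do not conflict with the good behavior of PFW in practice, and rounding is enough to defeat them. The hard objectives are obtained by interpolation and are tailored to exact line-search. We have not determined whether the lower bound also holds for quadratic objectives, or for the explicit step-size of Theorem~\ref{thm:general}.

\newpage
\appendix
\noindent{\LARGE Appendix}

\paragraph{Outline.}
Appendix~\ref{app:affine} states the two affine invariant inequalities on which the upper bounds rest. Appendix~\ref{app:upper} proves Theorems~\ref{thm:upper}, \ref{thm:rounded} and~\ref{thm:general}. Appendix~\ref{app:lower} proves Theorem~\ref{thm:lower} and Corollary~\ref{cor:complexity}.

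\section{Affine Invariant Formulation}\label{app:affine}

\paragraph{Smoothness.}
Let $C>0$ be any constant such that
\begin{equation}\label{eq:smooth}
\ip{\nabla f(\y)-\nabla f(\x)}{\dd'}\le C\gamma
\end{equation}
whenever $\dd,\dd'\in\cA-\cA$, $\gamma\in[0,1]$, and both $\x$ and $\y=\x+\gamma\dd$ lie in $\cM$. By Cauchy-Schwarz, $C=LM^2$ is valid. We need the Lipschitz property only on $\cM$, whereas~\cite{LJ15} assumes it on $\cM+\cM-\cM$ for PFW.

If $f$ is convex and differentiable on $\R^d$, one may also take the curvature constant $C_f^{\mathrm A}$ of~\cite[Appendix~D]{LJ15}. It satisfies $f(\x+\gamma\dd)\le f(\x)+\gamma\ip{\nabla f(\x)}{\dd}+\gamma^2C_f^{\mathrm A}/2$ for all $\x\in\cM$, $\dd\in\cM-\cM$ and $\gamma\in[0,1]$. Hence
\[
f(\x)+\ip{\nabla f(\x)}{\y-\gamma\dd'-\x}\le f(\y-\gamma\dd')\le f(\y)-\gamma\ip{\nabla f(\y)}{\dd'}+\tfrac{\gamma^2}2C_f^{\mathrm A}.
\]
Rearranging and bounding $f(\y)$ in the same way gives $\gamma\ip{\nabla f(\y)-\nabla f(\x)}{\dd'}\le\gamma^2C_f^{\mathrm A}$, which is~\eqref{eq:smooth}.

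\paragraph{Gap and Suboptimality.}
For convex $f$, we have $h_t\le\ip{\nabla f(\x^{(t)})}{\x^{(t)}-\s_t}\le g_t$. For the linear rates, let $\mu_f\ge0$ be any constant such that
\begin{equation}\label{eq:gap}
g_t^2\ge2\mu_fh_t\qquad\text{for all }t .
\end{equation}
The pyramidal width of~\cite{LJ15} provides such a constant. It is defined as
\begin{equation}\label{eq:pwidth}
\delta:=\min_{\cK,\x,\br,\cS}\ \max_{\s\in\cK\cap\cA,\ \vv\in\cS}\ip{\br/\|\br\|}{\s-\vv},
\end{equation}
where $\cK$ is a face of $\cM$ (possibly $\cM$ itself), $\x\in\cK$, $\br\in\mathrm{cone}(\cK-\x)\setminus\{\zero\}$, and $\cS\subseteq\cK\cap\cA$ is an active set for $\x$. Theorem~3 of~\cite{LJ15} states that, for a suboptimal $\x^{(t)}$ with any active set and for any minimizer $\x^*$,
\begin{equation}\label{eq:LJ3}
g_t\ge\delta\,\omega_t,\qquad\text{where }\ \omega_t:=\frac{\ip{-\nabla f(\x^{(t)})}{\x^*-\x^{(t)}}}{\|\x^*-\x^{(t)}\|}>0 .
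\end{equation}
Strong convexity gives $h_t\le\max_{s\ge0}(\omega_ts-\mu s^2/2)=\omega_t^2/(2\mu)$. So~\eqref{eq:gap} holds with $\mu_f=\mu\delta^2$, and then $\mu_f/C=\rho$ for $C=LM^2$. Any sharper constant in~\eqref{eq:gap}, such as the geometric strong convexity $\mu_f^{\mathrm A}$ of~\cite{LJ15}, can be used below without change.

\section{Convergence Proofs}\label{app:upper}

All bounds are trivial once the algorithm has stopped, so we assume that the gaps involved are positive. The first three lemmas concern PFW and use only~\eqref{eq:smooth}. Call step $t$ \emph{light} if $\gmax<g_t/C$, and \emph{heavy} otherwise.

\begin{lemma}[One step]\label{lem:step}
The line-search returns $\gamma_t\ge\min\{\gmax,g_t/C\}$, and
\begin{equation}\label{eq:descent}
h_t-h_{t+1}\ge\gamma g_t-\tfrac{C}{2}\gamma^2\qquad\text{for all }\gamma\in[0,\gmax].
\end{equation}
In particular, a heavy step has $h_t-h_{t+1}\ge g_t^2/(2C)$. A light step has $\gamma_t=\gmax$ and $h_t-h_{t+1}\ge\gamma_tg_t/2$.
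\end{lemma}

\begin{proof}
Let $\phi(\gamma):=f(\x^{(t)}+\gamma\dd_t)$ on $[0,\gmax]$. By~\eqref{eq:smooth}, $\phi'(\gamma)\le-g_t+C\gamma$. Thus $\phi$ is strictly decreasing up to $\min\{\gmax,g_t/C\}$, which proves the first claim. Integrating gives
\begin{equation}\label{eq:phi}
\phi(\gamma)\le\phi(0)-\gamma g_t+\tfrac C2\gamma^2,
\end{equation}
and~\eqref{eq:descent} follows because $\gamma_t$ minimizes $\phi$. Take $\gamma=g_t/C$ for a heavy step and $\gamma=\gmax$ for a light one.
\end{proof}

\begin{lemma}[Consecutive light steps]\label{lem:window}
Let $n=|\cS^{(t)}|$. If the steps $t,\dots,t+n-1$ are all light, then
\[
h_t-h_{t+n}\ge\frac1{2C}\min_{t\le l\le t+n}g_l^2 .
\]
\end{lemma}

\begin{proof}
A light step $l$ satisfies
\begin{equation}\label{eq:inclusion}
\cS^{(l+1)}\subseteq(\cS^{(l)}\setminus\{\vv_l\})\cup\{\s_l\}.
\end{equation}
We claim that $\vv_j=\s_i$ for some $t\le i<j\le t+n$. Suppose not. Applying~\eqref{eq:inclusion} backwards from $\vv_j\in\cS^{(j)}$ then shows that $\vv_j$ lies in $\cS^{(t)}$ and differs from $\vv_t,\dots,\vv_{j-1}$. So $\vv_t,\dots,\vv_{t+n}$ are $n+1$ distinct elements of $\cS^{(t)}$, a contradiction.

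Fix such $i$ and $j$. Since $\s_i$ is a FW atom at time $i$, we have $\ip{\nabla f(\x^{(i)})}{\s_i-\s_j}\le0$. Using~\eqref{eq:smooth} once for each step between $i$ and $j$,
\[
g_j=\ip{\nabla f(\x^{(j)})}{\s_i-\s_j}
\le\ip{\nabla f(\x^{(j)})-\nabla f(\x^{(i)})}{\s_i-\s_j}
\le C\sum_{l=i}^{j-1}\gamma_l .
\]
With $g:=\min_{t\le l\le t+n}g_l$, Lemma~\ref{lem:step} now gives
\[
h_t-h_{t+n}\ge\frac g2\sum_{l=i}^{j-1}\gamma_l\ge\frac{g\,g_j}{2C}\ge\frac{g^2}{2C}.\qedhere
\]
\end{proof}

We cut the run into \emph{rounds}, with $t_0:=0$. The round that starts at time $t_k$ ends after its first heavy step or after $|\cS^{(t_k)}|$ steps, whichever comes first. The next round starts at the following iteration, $t_{k+1}$. In particular $t_1=1$.

\begin{lemma}[Rounds]\label{lem:rounds}
For every $k\ge0$, we have $t_k\le k\min\{k,N\}$ and
\begin{equation}\label{eq:round}
h_{t_k}-h_{t_{k+1}}\ge\frac1{2C}\min_{t_k\le l\le t_{k+1}}g_l^2 .
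\end{equation}
\end{lemma}

\begin{proof}
Inequality~\eqref{eq:round} follows from Lemma~\ref{lem:step} if the round has a heavy step, and from Lemma~\ref{lem:window} otherwise. Light steps do not enlarge the active set. A round has at most one heavy step, and this step adds at most one atom. Hence $t_{k+1}-t_k\le|\cS^{(t_k)}|\le\min\{k+1,N\}$, and summing gives the bound on $t_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $H_k:=h_{t_k}$. The errors are non-increasing, and $t_{k(t)}\le t$ by Lemma~\ref{lem:rounds}. So $h_t\le H_{k(t)}$.

\emph{Linear rate.} By~\eqref{eq:gap}, each gap in~\eqref{eq:round} satisfies $g_l^2\ge2\mu_fh_l\ge2\mu_fH_{k+1}$. Thus $H_k\ge(1+\mu_f/C)H_{k+1}$, and
\[
h_t\le h_0\,(1+\mu_f/C)^{-k(t)} .
\]
Take $\mu_f/C=\rho$. The exponential form follows from $\log(1+\rho)\ge\rho/2$ and $k(t)\ge\psi(t)/2$.

\emph{Sublinear rate.} At $t=0$ we have $\gmax=1$, so~\eqref{eq:descent} and $g_0\ge h_0$ give $H_1\le C/2$. Each gap in~\eqref{eq:round} satisfies $g_l\ge h_l\ge H_{k+1}$, so $H_k\ge H_{k+1}+H_{k+1}^2/(2C)$. If $H_{k+1}>0$, this yields
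\[
\frac1{H_k}\le\frac1{H_{k+1}}-\frac1{2C+H_{k+1}}\le\frac1{H_{k+1}}-\frac2{5C}.
\]
Therefore, for $k\ge1$, either $H_k=0$ or $1/H_k\ge\frac2C+\frac{2(k-1)}{5C}=\frac{2(k+4)}{5C}$. Take $C=LM^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounded}]
Call a step \emph{rounded} if its line-search returned less than $\gmax$. Let $\beta_t$ be the minimum of $1$ and the sizes of all rounded steps before time $t$. It is a power of two. By induction, all weights at time $t$ are integer multiples of $\beta_t$: a step moves either a whole weight or a power of two that is at least $\beta_{t+1}$, and $\beta_t$ is itself a multiple of $\beta_{t+1}$.

If step $i$ is rounded, its line-search returned at least $g_i/C$ by the first claim of Lemma~\ref{lem:step}, so $\gamma_i>g_i/(2C)$. If step $t$ is not rounded, then $\gamma_t=\gmax\ge\beta_t$. In both cases,
\[
\gamma_t\ge\bar\gamma:=\min\Big\{1,\frac{g}{2C}\Big\},\qquad\text{where }g:=\min_{i\le t}g_i .
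\]
The convex function $\phi$ is non-increasing up to its minimizer, hence on $[0,\gamma_t]$. So~\eqref{eq:phi} gives
\begin{equation}\label{eq:roundedDescent}
h_{t+1}\le h_t-\gamma g+\tfrac C2\gamma^2\qquad\text{for all }\gamma\in[0,\bar\gamma].
\end{equation}
In particular the errors are non-increasing, which implies $g\ge h_t$ and $g^2\ge2\mu_fh_t$. With $\gamma=\bar\gamma$, we get the linear rate
\[
h_t-h_{t+1}\ge\tfrac34\bar\gamma g\ge\tfrac34\min\{1,\mu_f/C\}\,h_t .
\]

For the sublinear rate, if $h_t>2C$, take $\gamma=1$ in~\eqref{eq:roundedDescent} to get $h_{t+1}\le C/2$. Otherwise take $\gamma=h_t/(2C)$ to get $h_{t+1}\le h_t-3h_t^2/(8C)\le2C/3$. Thus $h_1\le2C/3$, and $1/h_{t+1}\ge1/h_t+3/(8C)$ for $t\ge1$ as long as $h_{t+1}>0$. This gives $h_t\le\frac{8C}{3(t+3)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(a) In~\eqref{eq:LJ3}, let $\x^*$ be the minimizer closest to $\x^{(t)}$. Convexity and the growth condition give $h_t\le\omega_t\|\x^*-\x^{(t)}\|\le\omega_t\sqrt{2h_t/\mu}$. So~\eqref{eq:gap} holds with $\mu_f=\mu\delta^2/4$.

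(b) The proofs of the sublinear rates do not use the dimension. They use finiteness of $\cA$ only through $|\cS^{(t)}|\le N$, and without this we still have $t_k\le k^2$.

(c) Sum~\eqref{eq:round} over the first $k(t)$ rounds.

(d) Each round now has at most $n$ steps. Passing to a subset of the active set preserves~\eqref{eq:inclusion} and the bound $|\cS^{(t_k)}|\le k+1$.

Finally, let $C=LM^2$. The explicit step-size is at least $\min\{\gmax,g_t/C\}$. It maximizes the guaranteed decrease $\gamma g_t-\frac L2\|\dd_t\|^2\gamma^2$ over $[0,\gmax]$, so it also satisfies~\eqref{eq:descent}. Hence Lemma~\ref{lem:step} holds for it, and the analysis of PFW used nothing else about the step-size.
\end{proof}

\section{Lower Bound Proofs}\label{app:lower}

We first prescribe a sequence of iterates, together with function values and gradients. We then show that these data come from a smooth strongly convex function, and that PFW follows the sequence on this function.

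\subsection{Two Tools}

\begin{lemma}[Interpolation]\label{lem:interp}
Let $(\x_i,\bG_i,f_i)$ be finitely many triples in $\R^d\times\R^d\times\R$, and set $D_{ij}:=f_i-f_j-\ip{\bG_j}{\x_i-\x_j}$. Suppose that
\begin{equation}\label{eq:interp}
\|\x_i-\x_j\|^2+\|\bG_i-\bG_j\|^2\le30\,D_{ij}\qquad\text{for all }i\ne j .
\end{equation}
Then there is a $\frac1{16}$-strongly convex $f:\R^d\to\R$ with $16$-Lipschitz gradient such that $f(\x_i)=f_i$ and $\nabla f(\x_i)=\bG_i$ for all $i$.
\end{lemma}

\begin{proof}
By~\cite[Theorem~4]{THG17}, for $0\le\mu<L$, a $\mu$-strongly convex interpolant with $L$-Lipschitz gradient exists if and only if, for all $i,j$,
\[
D_{ij}\ge\frac1{2(1-\mu/L)}\Big(\frac1L\|\bG_i-\bG_j\|^2+\mu\|\x_i-\x_j\|^2-\frac{2\mu}L\ip{\bG_i-\bG_j}{\x_i-\x_j}\Big).
\]
The inner product equals $D_{ij}+D_{ji}\ge0$. For $L=1/\mu=16$, the right side is thus at most $8/255<1/30$ times the left side of~\eqref{eq:interp}.
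\end{proof}

The next lemma adapts the argument for the cube in~\cite[Lemma~4]{LJ15}. For vertex sets, it also follows from the product formulas of~\cite{Iommazzo25,PW26}.

\begin{lemma}[Pyramidal width of a grid]\label{lem:grid}
Let $\cA=\prod_iA_i$, where each $A_i\subset\R$ is finite with at least two points. Suppose that each endpoint of $A_i$ is at distance at least $b_i>0$ from all other points of $A_i$. Then $\delta^{-2}\le\sum_ib_i^{-2}$.
\end{lemma}

\begin{proof}
Take $\cK,\x,\br,\cS$ as in~\eqref{eq:pwidth}, with $\|\br\|=1$. The face $\cK$ is a box. Let $\s$ be a vertex of $\cK$ that maximizes $\ip{\br}{\cdot}$, and let $W:=\max_{\vv\in\cS}\ip{\br}{\s-\vv}$. Every term $r_i(s_i-v_i)$ is non-negative for $\vv\in\cK$. If $r_i\ne0$, then $x_i\ne s_i$, because $\br$ points into $\cK$ from $\x$. So some $\vv\in\cS$ has $v_i\ne s_i$, which gives $W\ge b_i|r_i|$. Therefore $1=\sum_ir_i^2\le W^2\sum_ib_i^{-2}$.
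\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{The Domain.}
Let $q:=1-\theta\ge\frac34$. We use coordinates $\x=(u,w,\sigma_0,\sigma_1,\pi_0,\pi_1,\z)\in\R^6\times\R^m$, with basis vectors $\e_u,\e_w,\dots$ Subscripts of $\sigma$ and $\pi$ are read modulo~$2$, and we identify $\z\in\R^m$ with $(\zero,\z)$. We measure points in the norm
\[
\|\x\|^2:=\theta\,(u^2+\sigma_0^2+\sigma_1^2)+w^2+\pi_0^2+\pi_1^2+\frac1m\sum_{l=1}^mz_l^2,
\]
and gradients in its dual norm $\|\cdot\|_*$. Rescaling the axes makes both norms standard Euclidean and preserves the pairing of gradients with points. So it does not affect PFW, and both lemmas above apply.

The atoms are $\cA:=\{0,1\}^6\times\cZ$, where $\cZ$ contains $n$ distinct \emph{labels} $\z_0,\dots,\z_{n-1}$.
\begin{itemize}
\item In case (a), $\cZ=\{0,1\}^m$ and $n=2^m$.
\item In case (b), $m=1$, and $\cZ$ consists of $0$, $1$ and $n$ labels in $[\frac13,\frac23]$.
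\end{itemize}
In both cases $N\le192n$ and $M^2=3\theta+4\le5$. Lemma~\ref{lem:grid} gives $\delta^{-2}\le3/\theta+3+m^2$ in case (a), and $\delta^{-2}\le3/\theta+3+9\le6/\theta$ in case (b). Besides $\zero$, the run will use the atoms
\[
\ba:=\e_u,\qquad \bc_k:=\e_w+\e_{\sigma_k},\qquad
\bp_{r,j}:=\begin{cases}\e_{\pi_0}+\bc_k+\z_j&\text{if }r=2k,\\ \e_{\pi_1}+\z_j&\text{if }r=2k+1.\end{cases}
\]
Note that $\bc_{k+1}=\bc_{k-1}$.

\paragraph{The Iterates.}
Let $\eta>0$ be small; a \emph{grain} is a weight of size $\eta$. The sequence starts at $\ba$ and has stages $r=0,\dots,T+1$. Put
\[
n_{-1}=n_0:=0,\qquad n_{2k+1}=n_{2k+2}:=\min\{k,n\}\quad(k\ge0).
\]
Stage $r$ has the iterates $\x_{r,0},\dots,\x_{r,n_r}$.

To select labels, we use vectors $\bZ_{r,j}$ supported on the $\z$-coordinates. In case (b), $\bZ_{r,j}:=\zero$. In case (a), let $\bm\zeta:=\z_j$ if $j<n_r$ and $\bm\zeta:=\zero$ if $j=n_r$, and let the $l$-th coordinate of $\bZ_{r,j}$ be $2^l(1-2\zeta_l)$. Then $\ip{\bZ_{r,j}}{\cdot}$ is injective on $\{0,1\}^m$ and is minimized there at $\bm\zeta$.

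Stage $r$ has two parts.
\begin{itemize}
\item \emph{The sweep.} For $j=0,\dots,n_r-1$, the step from $\x_{r,j}$ moves one grain to $\bp_{r,j}$. As long as some atom $\bp_{r-1,i}$ is active, the grain is taken from one that maximizes $\ip{\bZ_{r,j}}{\cdot}$ among them. If $r=2k+1$ with $1\le k\le n$, one last grain is then taken from $\bc_{k-1}$.
\item \emph{The main step}, from $\x_{r,n_r}$ to $\x_{r+1,0}$. If $r=2k$, it moves weight $\theta q^k$ from $\ba$ to $\bc_k$. If $r=2k+1$, it moves weight $\theta q^k-\eta\mathbf 1[k<n]$ from $\bc_k$ to $\zero$.
\end{itemize}
We require $\eta<\theta q^{T+1}$. Since $n_{2k}=n_{2k-1}$ and $n_{2k+1}=n_{2k}+\mathbf 1[1\le k\le n]$, induction on $r$ shows that these moves are well defined and that the weights of $\x_{r,0}$ are as follows, with all remaining weight on $\zero$:
\[
\begin{array}{l|cccc}
&\ba&\bc_k&\bc_{k-1}&\bp_{r-1,i}\ \ (i<n_{r-1})\\\hline
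r=2k&q^k&0&\eta\mathbf 1[1\le k\le n]&\eta\\
r=2k+1&q^{k+1}&\theta q^k&\eta\mathbf 1[1\le k\le n]&\eta
\end{array}
\]
Each step of a sweep empties its source and fills an inactive atom, so it is a swap step. The $\pi_r$-coordinate of $\x_{r,j}$ is $j\eta$. As $\eta\to0$, all iterates of stage $r$ tend to the point $\X_r$ given by
\[
\X_{2k}:=q^k\ba,\qquad\X_{2k+1}:=q^{k+1}\ba+\theta q^k\bc_k .
\]

\paragraph{Values and Gradients.}
Define a quadratic form $F$ and a linear map $\Lambda$ by
\[
F(\x):=\tfrac12(\theta u^2+qw^2),\qquad
\Lambda\x:=\theta u\,\e_u+qw\,\e_w+2qw\,\e_{\pi_0}+2(\theta u-qw)\,\e_{\pi_1}.
\]
With $\lambda_r:=\theta q^{\lceil r/2\rceil}$, substitution gives
\begin{equation}\label{eq:ideal}
F(\X_r)=\frac\theta2q^r,\qquad
\Lambda\X_r=\begin{cases}\lambda_r(\e_u+2\e_{\pi_1})&\text{for even }r,\\ \lambda_r(\e_u+\e_w+2\e_{\pi_0})&\text{for odd }r.\end{cases}
\end{equation}
Let $\tau>0$ be a second small parameter, and put $\xi_{r,j}:=\eta\,(j-n_r+\frac12)$. At $\x_{r,j}$, we prescribe the value and gradient
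\begin{align*}
f_{r,j}&:=F(\X_r)+\ip{\Lambda\X_r}{\x_{r,j}-\X_r}+\tfrac12\xi_{r,j}^2,\\
\bG_{r,j}&:=\Lambda\X_r+\xi_{r,j}\,\e_{\pi_r}+\tau\,(\bB_{r,j}+\bZ_{r,j}),
\end{align*}
where
\[
\bB_{2k,j}:=-\e_w-\e_{\sigma_k}+\e_{\sigma_{k+1}},\qquad
\bB_{2k+1,j}:=\mathbf 1[j=0]\,\e_u+\e_{\sigma_k}+2\e_{\sigma_{k+1}} .
\]
We also prescribe the value $0$ and the gradient $\zero$ at $\X_\infty:=\zero$, which we treat as a stage of its own.

\paragraph{Existence of the Objective.}
We first show that~\eqref{eq:interp} holds strictly for $\tau=0$ and all small $\eta>0$.

\emph{Two points of the same stage.} For $j\ne j'$, the $\pi_r$-coordinates of $\x_{r,j}$ and $\x_{r,j'}$ differ by $\xi_{r,j}-\xi_{r,j'}$. So the quantity $D$ of Lemma~\ref{lem:interp} is
\[
D=\tfrac12\xi_{r,j}^2-\tfrac12\xi_{r,j'}^2-\xi_{r,j'}(\xi_{r,j}-\xi_{r,j'})=\tfrac12\eta^2(j-j')^2>0 .
\]
The points are at distance at most $M\eta|j-j'|$, and the gradients are at distance $\eta|j-j'|$. The left side of~\eqref{eq:interp} is therefore at most $12D$.

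\emph{Points of different stages.} As $\eta\to0$, the data of stage $r$ tend to $(\X_r,\Lambda\X_r,F(\X_r))$. It suffices to prove the strict inequality for these limits. Let $r\ne r'$, allowing $\infty$, and let $\y:=\X_r-\X_{r'}$ have coordinates $u,w,\sigma_0,\sigma_1$; its other coordinates vanish. Since $\Lambda$ agrees with $\nabla F$ outside the $\pi$-coordinates, $D=F(\y)$. This is positive, because distinct stages have distinct $(u,w)$-coordinates.

We claim that $\sigma_0^2+\sigma_1^2\le4u^2+w^2$. If at most one of $r,r'$ is odd, then $\sigma_0^2+\sigma_1^2=w^2$. If both are odd and the smaller is $2k+1$, then $\sigma_0^2+\sigma_1^2\le2\theta^2q^{2k}$ and $|u|\ge\theta q^{k+1}$, and the claim follows from $4q^2\ge2$. Hence
\[
\|\y\|^2\le5\theta u^2+(1+\theta)w^2\le10F(\y).
\]
By Cauchy-Schwarz, $(\theta u-qw)^2\le(\theta+q)(\theta u^2+qw^2)=2F(\y)$, and so
\[
\|\Lambda\y\|_*^2=\theta u^2+5q^2w^2+4(\theta u-qw)^2\le18F(\y).
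\]
The left side of~\eqref{eq:interp} is thus at most $28D<30D$.

\emph{Choice of the parameters.} There are finitely many data points, and the iterates do not depend on $\tau$. We can therefore fix first $\eta>0$ and then $\tau>0$ so small that~\eqref{eq:interp} holds and that, for all $r$ and $j$,
\begin{equation}\label{eq:small}
\frac\theta3q^r\le f_{r,j}\le\frac{2\theta}3q^r,\qquad
\|\bG_{r,j}-\Lambda\X_r\|_1<\frac{\lambda_r}4 .
\end{equation}
Here $\|\cdot\|_1$ is the sum of the absolute values of the coordinates. Let $f$ be the function given by Lemma~\ref{lem:interp}. Its minimizer is $\zero\in\cM$, so the suboptimality of $\x_{r,j}$ is $f_{r,j}$.

\paragraph{PFW Follows the Sequence.}
Let $r\in\{2k,2k+1\}$ with $r\le T$. We check the three choices made at $\x_{r,j}$.

\emph{The FW atom.} The coordinates $(u,w,\sigma_k,\sigma_{k+1},\pi_{r+1})$ of $\bG_{r,j}$ have the signs $(+,-,-,+,+)$ for even $r$, and are all positive for odd $r$. The $\pi_r$-coordinate is $\xi_{r,j}$, which is negative for $j<n_r$ and positive for $j=n_r$. Together with the choice of $\bZ_{r,j}$, this shows that $\bp_{r,j}$ is a FW atom for $j<n_r$. For $j=n_r$, a FW atom is $\bc_k$ if $r$ is even and $\zero$ if $r$ is odd. In case (a), no coordinate of $\bG_{r,j}$ vanishes, so the FW atom is unique.

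\emph{The away atom.} By~\eqref{eq:ideal}, the values of $\ip{\Lambda\X_r}{\cdot}/\lambda_r$ on the atoms that can be active in stage $r$ are
\begin{equation}\label{eq:table}
\begin{array}{l|cccc}
&\bp_{r-1,i}&\ba&\bc_0,\ \bc_1&\zero,\ \bp_{r,i}\\\hline
r\text{ even}&2&1&0&0\\
r\text{ odd}&3&1&1&0
\end{array}
\end{equation}
By~\eqref{eq:small}, replacing $\Lambda\X_r$ with $\bG_{r,j}$ changes each entry by less than $\frac14$. So while some $\bp_{r-1,i}$ is active, the away atom is one of these. They differ only in their labels, so they are ordered by $\bZ_{r,j}$ as prescribed, and strictly so in case (a).

Once they are empty, the unique away atom for even $r$ is $\ba$. For odd $r$, the candidates are $\ba$, $\bc_k$ and $\bc_{k-1}$, and their exact inner products with $\bG_{r,j}$ are
\begin{equation}\label{eq:odd}
\lambda_r+\tau\mathbf 1[j=0],\qquad\lambda_r+\tau,\qquad\lambda_r+2\tau .
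\end{equation}
Thus $\bc_{k-1}$ is the away atom if it is active, and otherwise $\bc_k$ is an away atom. A tie between $\bc_k$ and $\ba$ at that point requires $j=n_r=0$. For odd $r$ this means $r=1$, which is iteration $t=1$.

\emph{The step-size.} In a sweep step, the entries of~\eqref{eq:table} for the source and the target differ by at least $1$. The endpoint $\x_{r,j+1}$ belongs to the same stage, so the derivative of $f$ along the step is still below $-\lambda_r/2$ there. By convexity, the line-search returns $\gmax=\eta$.

In a main step, the derivative vanishes at the prescribed endpoint. For $r=2k$, this is the identity $\ip{\bG_{2k+1,0}}{\bc_k-\ba}=0$, which follows from~\eqref{eq:odd}. For $r=2k+1$, we have
\[
\ip{\bG_{2k+2,0}}{\zero-\bc_k}=-\tau\ip{-\e_w-\e_{\sigma_{k+1}}+\e_{\sigma_k}}{\e_w+\e_{\sigma_k}}=0 .
\]
Since $f$ is strictly convex, every prescribed step-size is the unique solution of its line-search. All these step-sizes are positive, so all gaps are positive and the algorithm does not stop.

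\paragraph{Counting the Iterations.}
Every stage has at least one step, so the checks above cover all iterations $t\le T$. Let $1\le t\le T$, and let $\x^{(t)}$ belong to stage $r\in\{2k+1,2k+2\}$. For $1\le i\le k$, the stages $2i-1$ and $2i$ are complete, and each had $\min\{i-1,n\}+1\ge\frac ik\min\{k,n\}$ steps. Summing gives $t\ge k\min\{k,n\}$. Since $N\le192n$ and $\psi(t)\ge1$,
\[
k\le\max\{\sqrt t,\ t/n\}\le192\,\psi(t),\qquad r\le2k+2\le400\,\psi(t).
\]
By~\eqref{eq:small}, $h_t\ge\frac\theta3q^r$ and $0<h_0\le2\theta/3$. This proves~\eqref{eq:lower} and the theorem.\hfill$\square$

\subsection{Proof of Corollary~\ref{cor:complexity}}

Let $\psi$ be defined by~\eqref{eq:psi} with the given $N$.

\emph{Upper bound.} Put $k=\lceil3K\rceil$ and $T=k\min\{k,N\}$. On any problem with at most $N$ atoms, $k(T)\ge k$. By Theorem~\ref{thm:upper}, either task is then completed by time $T$.

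\emph{Lower bound.} Apply Theorem~\ref{thm:lower}(b) with this $T$ and with the largest $n$ such that $64(n+2)\le N$. The resulting problem has at least $N/2$ atoms. Using $1-\theta\ge e^{-2\theta}$, we get
\[
h_t\ge\frac\theta3\exp\big(-1600\,\theta\,\psi(t)\big)\qquad\text{for }1\le t\le T .
\]
This also holds for $t=0$, by~\eqref{eq:small}.

For (i), take $\theta=7680\rho_0\le\frac14$. Then $\rho\ge\frac1{256}\cdot\frac\theta6\cdot\frac15=\rho_0$. The condition $h_t\le\epsilon h_0\le2\epsilon\theta/3$ forces $1600\,\theta\,\psi(t)\ge\log\frac1{2\epsilon}\ge\frac12\log\frac1\epsilon$.

For (ii), take $\theta=480\epsilon\le\frac14$. The condition $h_t\le\epsilon LM^2\le80\epsilon=\theta/6$ forces $1600\,\theta\,\psi(t)\ge\log2$.

In both cases $\psi(t)\ge cK$ for a universal constant $c\in(0,1)$. Hence
\[
t=\psi(t)\min\{\psi(t),N\}\ge c^2K\min\{K,N\},
\]
as claimed.\hfill$\square$

\end{document}
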